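\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title[Coulomb force and corner exponent]{The Coulomb force and the corner exponent of the three-dimensional $\Z_2$ lattice gauge model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\Z_2$ lattice gauge model in three dimensions passes from an area law to a perimeter law at a single coupling $\beta_c$. We determine the order of the correction to the perimeter law for all rectangles and all $\beta\ge\beta_c$, with constants independent of $\beta$. At $\beta_c$ the force between two static charges at distance $R$ is of order $1/R^2$, and the expectation of a square loop exceeds the pure perimeter law by a power of its side. Below $\beta_c$ the string tension vanishes at least linearly. The proofs combine the stochastic geometry of disorder operators, a strict form of the folding inequality, and a recent one-arm estimate for the critical Ising model.
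\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wegner introduced the $\Z_2$ lattice gauge model in 1971 \cite{Weg71} as an example of a phase transition which no local order parameter detects. After Wilson's work \cite{Wil74} it became the simplest setting for the study of confinement. Its phases are told apart by the expectation of a large Wilson loop, which decays exponentially either in the loop's area or in its perimeter.

In three dimensions the model is dual to the Ising model, and the change occurs at a single coupling $\beta_c$. The area law for all $\beta<\beta_c$ follows from work of Bricmont, Lebowitz and Pfister \cite{BLP80,LP81}. The perimeter law for all $\beta>\beta_c$ was proved by Duncan and Schweinhart \cite{DS23}, building on \cite{ACCFR83}, and by Aizenman \cite[Theorem 9.1]{Aiz25}, whose argument is our starting point. Both proofs rest on the exponential decay of the dual correlations, and their estimates deteriorate as $\beta\downarrow\beta_c$. Finer asymptotics were obtained at large $\beta$ by Forsstr\"om and Viklund \cite{FV23}, using a cluster expansion.

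Scaling arguments predict much more. At $\beta_c$ the static potential should be of Coulomb form \cite{Pes80}, and the corners of a loop should contribute a power of its size, as is seen numerically \cite{ZYCM21}. Here we prove:
\begin{enumerate}
\item[(a)] upper and lower bounds of Coulomb form on the static force at $\beta_c$, and of screened Coulomb form uniformly over $\beta\ge\beta_c$;
\item[(b)] matching bounds on the correction to the perimeter law for every rectangle and every $\beta\ge\beta_c$, including a strictly positive corner exponent;
\item[(c)] the persistence of the Coulomb force at short distances for $\beta<\beta_c$, and a linear bound on the string tension.
\end{enumerate}

One recent result is essential. It is the one-arm estimate of Li, Mei and Xia \cite{LMX26}, quoted as Theorem~\ref{thm:input}. In Section~\ref{sec:ins} we continue their argument to show that annuli at every scale have a uniformly positive probability of not being crossed. This localizes the frustration created by a loop and yields the upper bounds.

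The lower bounds come from folding. Inequalities of this kind go back to Schrader and to Messager and Miracle-Sol\'e \cite{Sch77,MM77}, and the idea of reading the remainder as a probability is taken from \cite[Appendix D]{Aiz25}. We show that folding a Wilson loop gains a definite factor at each scale below the correlation length. A chessboard estimate converts this gain into the corner exponent.

The large-distance force in the confined phase is not determined here. What is missing is stated in Section~\ref{sec:rem}.

\section{The $\Z_2$ lattice gauge model}

\subsection{Wilson loops and the static potential}

The model has variables $A_b=\pm1$ on the edges of $\Z^3$, with weight $\exp(\beta\sum_p\prod_{b\in\partial p}A_b)$, the sum being over plaquettes. We take the infinite volume limit with free boundary conditions. Let $W(R,T)$ be the expectation of the product of $A_b$ around an $R\times T$ lattice rectangle, with $W(R,0)=W(0,T)=1$.

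By reflection positivity, $-\log W$ is concave in each argument \cite{Sei78,Bac86}. Hence the \emph{static potential} $V(R)=-\lim_{T\to\infty}T^{-1}\log W(R,T)$ exists, and
\begin{equation}\label{eq:incr}
\log W(R,T+1)-\log W(R,T)\le -V(R).
\end{equation}
The \emph{force} $F(R)=V(R+1)-V(R)$ is non-negative and non-increasing. Its limit is the string tension $\alpha(\beta)$.

The dual Ising model on $\Z^3$ has nearest neighbor coupling $J$, where $e^{2J}=\coth\beta$. Thus $\beta\ge\beta_c$ corresponds to $J\le J_c$. Write $G(x)$ for its two-point function, and set
\[
g(n)=G(ne_1),\qquad \xi^{-1}=-\lim_{n\to\infty}n^{-1}\log g(n).
\]
Then $\xi<\infty$ exactly when $\beta>\beta_c$ \cite{ABF87}.

\subsection{The main results}

Throughout, $c$ and $C$ denote positive finite constants which do not depend on $\beta$ or on any length. Their values may change from line to line.

\begin{theorem}[The static force]\label{thm:force}
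For all $\beta\ge\beta_c$ and $R\ge1$,
\begin{equation}\label{eq:force}
\frac{c}{R^2}\,e^{-CR/\xi}\ \le\ F(R)\ \le\ \frac{C}{R^2}\,e^{-cR/\xi}.
\end{equation}
In particular $m(\beta):=\frac12\lim_{R\to\infty}V(R)$ is bounded on $[\beta_c,\infty)$, and
\begin{equation}\label{eq:pot}
\frac cR\,e^{-CR/\xi}\ \le\ 2m(\beta)-V(R)\ \le\ \frac CR\,e^{-cR/\xi}.
\end{equation}
At $\beta_c$ the exponential factors equal one.
\end{theorem}

\begin{theorem}[The correction to the perimeter law]\label{thm:rect}
Let
\[
\Delta(R,T)=\log W(R,T)+2(R+T)\,m(\beta),\qquad \lambda(R)=\log\big(1+\min\{R,\xi\}\big).
\]
For all $\beta\ge\beta_c$ and $1\le R\le T$,
\begin{equation}\label{eq:rect}
c\Big[\frac TRe^{-CR/\xi}+\lambda(R)\Big]-C\ \le\ \Delta(R,T)\ \le\ C\Big[\frac TRe^{-cR/\xi}+\lambda(R)\Big]+C .
\end{equation}
In particular, at the critical point,
\[
c\,\ell^{\,c}\,e^{-4m(\beta_c)\ell}\ \le\ W(\ell,\ell)\ \le\ C\,\ell^{\,C}\,e^{-4m(\beta_c)\ell}.
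\]
\end{theorem}

\begin{theorem}[The confined side]\label{thm:conf}
If $\beta_c-\beta>0$ is small enough, then $c/R^2\le F(R)\le C/R^2$ for $1\le R\le c\,(\beta_c-\beta)^{-1/2}$. Moreover $\alpha(\beta)\le C(\beta_c-\beta)$.
\end{theorem}

The proofs are in Section~\ref{sec:proofs}.

\subsection{The input from the critical Ising model}

Let $|x|$ be the maximum norm and $\Lambda_r=\{x\in\Z^3:|x|\le r\}$. Let $\pi(r)$ be the magnetization at the center of $\Lambda_r$ when all spins outside are $+1$, with $\pi(r)=1$ for $r<0$.

\begin{theorem}[{\cite[Proposition 1.3]{LMX26}}]\label{thm:input}
At $J=J_c$ one has $\pi(r)^2\le C\,g(r)$ for all $r\ge1$.
\end{theorem}

In \cite{LMX26} this is deduced from the bubble bound $\sum_{x\in\Lambda_r}G(x)^2\le Cr^3g(r)^2$. That bound is a recent theorem of Huang, for which see also Chang, Liu, Ma and Xu. We quote it from \cite{LMX26}, where the references are [Hua2, Theorem 5.1] and [CLMX, Theorem 2.11]. All three of our theorems rely on Theorem~\ref{thm:input}, and they do so only through Theorem~\ref{thm:ins}.

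\section{The dual Ising model}

From now on $0<J\le2J_c$. We write $\mu$ and $\phi$ for the infinite volume Ising and Fortuin--Kasteleyn (FK) measures with free boundary conditions, and $\av{\,\cdot\,}_U$ and $\phi_U$ for the free measures on a set $U$. The outer vertex boundary of $U$ is $\partial U$, and $\mu_U^\zeta$ is the Ising measure with boundary spins $\zeta$. For a finite set $A$, $A^\pm$ is the event that all its spins equal $\pm1$, and $\bar\sigma_A$ is the average of its spins. The Griffiths, FKG and GHS inequalities, and the comparison of FK boundary conditions, are used freely.

\subsection{Disorder operators and frustration}

Identify $\Z^2$ with $\Z^2\times\{0\}$. For finite $D\subset\Z^2$, to \emph{twist along $D$} is to reverse the sign of the couplings on the edges $\{x,x+e_3\}$, $x\in D$. A cycle is \emph{$D$-odd} if it uses an odd number of these edges. Every cycle passes between heights $0$ and $1$ an even number of times, so
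\begin{equation}\label{eq:odd}
\text{a $D$-odd cycle visits both $D$ and $\Z^2\setminus D$.}
\end{equation}

Let $W_U(D)$ be the ratio of the twisted to the untwisted partition function on $U$. By the frustration-adjusted FK representation \cite[Sections 7 and 8]{Aiz25},
\[
W_U(D)=\phi_U(\text{there is no open $D$-odd cycle}).
\]
This is decreasing in $U$, which defines it for infinite $U$ as well. More generally, for disjoint $U_1,\dots,U_k\subset U$,
\begin{equation}\label{eq:prod}
W_U(D)\le\prod_iW_{U_i}(D).
\end{equation}
These statements hold for arbitrary non-negative couplings, and on a torus.

We put $W(D)=W_{\Z^3}(D)=\mu\big(\prod_{x\in D}e^{-2J\sigma_x\sigma_{x+e_3}}\big)$. Duality \cite[Section 9.2]{Aiz25} gives
\[
W(R,T)=W\big([1,R]\times[1,T]\big).
\]
Here we use that the plus and free states agree on even observables. This follows from uniqueness for $J\le J_c$ \cite{ADS15}, and from \cite{Bod06} for $J>J_c$.

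The next lemma is a converse to \eqref{eq:prod}.

\begin{lemma}\label{lem:loc}
Let $U_1,\dots,U_k\subset\Z^3$, and let $\mathcal E$ be a decreasing event on which
\begin{enumerate}
\item[i)] every open $D$-odd cycle lies in some $U_i$;
\item[ii)] whenever such a cycle lies in $U_i$, so does its whole cluster.
\end{enumerate}
Then $W(D)\ge\phi(\mathcal E)\prod_iW_{U_i}(D)$.
\end{lemma}

\begin{proof}
Work in a large box $\Lambda$. Let $\mathcal E_i$ be the decreasing event that $\mathcal E$ holds and none of $U_1,\dots,U_i$ contains an open $D$-odd cycle. Condition on the clusters which are not contained in $U_i$. The remaining sites form a set $U'\subset U_i$, on which the conditional law is $\phi_{U'}$. By ii), $\mathcal E_i$ holds if $\mathcal E_{i-1}$ holds and $U'$ contains no open $D$-odd cycle. The FKG inequality for $\phi_{U'}$ therefore gives $\phi_\Lambda(\mathcal E_i)\ge\phi_\Lambda(\mathcal E_{i-1})W_{U_i}(D)$. By i), $W_\Lambda(D)\ge\phi_\Lambda(\mathcal E_k)$. Since $\phi_\Lambda(\mathcal E)\ge\phi(\mathcal E)$, the claim follows as $\Lambda\uparrow\Z^3$.
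\end{proof}

\subsection{Insulation}

For finite $A\subset U$, consider the FK measure on the edges meeting $U$, with all of $A\cup\partial U$ wired together. Let $p(A,U)$ be the probability that no open path joins $A$ to $\partial U$. By \cite[Section 7.4]{Aiz25},
\begin{equation}\label{eq:p}
p(A,U)=\mu_U^+(A^-)/\mu_U^+(A^+).
\end{equation}
In a larger system, $p(A,U)$ bounds from below the conditional probability of the same event, given the edges which lie inside $A$ or do not meet $U$. It also controls the dependence on boundary spins. For all $\zeta,\zeta'$ and $\eta\in\{\pm1\}^A$,
\begin{equation}\label{eq:mix}
\mu_U^\zeta(\sigma|_A=\eta)\ \ge\ p(A,U)^4\,\mu_U^{\zeta'}(\sigma|_A=\eta).
\end{equation}
The proof is in Appendix~\ref{app:mix}.

\subsection{Correlation inequalities}

\noindent\underline{i) The Ding--Song--Sun inequalities} \cite{DSS23}. On a finite ferromagnetic graph, for a field $f$ of arbitrary signs and a field $h\ge0$, both possibly infinite at some sites,
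\begin{equation}\label{eq:DSS}
\av{\sigma_x}_{h+f}+\av{\sigma_x}_{h-f}\le2\av{\sigma_x}_h,\qquad \Cov_f(\sigma_x,\sigma_y)\le\av{\sigma_x\sigma_y}_0 .
\end{equation}
Let $Y$ be a non-negative linear combination of spins. Integrating the second inequality twice shows that, under any fields and boundary spins,
\begin{equation}\label{eq:subg}
\log\av{e^{t(Y-\av Y)}}\le t^2\mu(Y^2)/2\qquad(t\in\mathbb R).
\end{equation}

\noindent\underline{ii) Reflection monotonicity} \cite{Sch77,MM77}. Let $\theta$ be an axial or diagonal reflection of $\Z^3$. If a set $S$ and a site $y$ lie on the same side of its mirror, then
\begin{equation}\label{eq:MMS}
\mu\Big(\sigma_{\theta y}\prod_{z\in S}\sigma_z\Big)\le\mu\Big(\sigma_y\prod_{z\in S}\sigma_z\Big).
\end{equation}
In particular $g$ is non-increasing and $g(\|x\|_1)\le G(x)\le g(|x|)$. For $s\ge1$ put
\[
P(s)=\sum_{k=0}^s(k+1)g(k),\qquad v(s)=P(s)/s^2,\qquad \chi(s)=\sum_{x\in\Lambda_s}G(x).
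\]
These monotonicity properties give, for $1\le s\le t$,
\begin{equation}\label{eq:v}
(s/t)^2v(s)\le v(t)\le v(s),\qquad g(s)\le2v(s),\qquad cs^3g(s)\le\chi(s)\le Cs^3v(s).
\end{equation}
They also give $\mu(\bar\sigma_Q^2)\le Cv(s)$ when $Q$ is a cube or a square of radius $s$.

\smallskip
\noindent\underline{iii) The sliding-scale infrared bound} \cite[Theorem 5.6]{AD21}. At $J_c$ one has $\chi(k)/k^2\le C\chi(s)/s^2$ for $1\le s\le k$. By \eqref{eq:v} this implies $kg(k)\le CP(s)/s$. Summing over $s<k\le t$ gives
\begin{equation}\label{eq:IR}
v(t)\le C(s/t)\,v(s)\qquad(J=J_c,\ 1\le s\le t).
\end{equation}

\section{Insulation at and near the critical point}\label{sec:ins}

\begin{theorem}\label{thm:ins}
There are an integer $K\ge10$ and a constant $c_1>0$ with the following property. Let $N=\infty$ for $J\le J_c$, and $N=\lfloor c_1(J-J_c)^{-1/2}\rfloor$ for $J>J_c$. Then
\[
q(r):=1-p(\Lambda_r,\Lambda_{Kr})\le\tfrac12\qquad\text{for all }1\le r\le N .
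\]
\end{theorem}

\subsection{A compensating field}

The following is a variant of \cite[Proposition 3.1]{LMX26}. We take from that paper both of its ideas, which are to cancel the magnetization on a separating layer and to vary the couplings at fixed means. We need the cost in terms of the actual magnetization on the layer, so that it can be made small.

\begin{lemma}\label{lem:comp}
There is $c_0>0$ for which the following holds. Let $r<n\le R$, $A=\Lambda_r$, $B=\partial\Lambda_R$ and $X=\{x:|x|=n\}$. Suppose that $\mu(\sigma_x\mid A^+\cap B^+)\le u$ on $X$, and that $u^2\le c_0v(s)$ for some $1\le s\le n$. Then, with $\Theta=C(n/s)^4u^2/v(s)$,
\[
\mu^+_{\Lambda_R}(A^+)\le e^\Theta\mu(A^+),\qquad 1-p(\Lambda_r,\Lambda_R)\le2\Theta .
\]
\end{lemma}

\begin{proof}
Let $t=4u/P(s)$. Each $x\in X$ is the right-angle vertex of a lattice triangle in $X$ with legs of length $s$. The total spin $Y$ of this triangle satisfies $\mu(\sigma_xY)\ge P(s)$. For small $c_0$ it also satisfies $t^2\mu(Y^2)\le Cu^2/v(s)\le1$. By Griffiths' first inequality and \eqref{eq:subg},
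\[
\mu(\sigma_xe^{tY})/\mu(e^{tY})\ge tP(s)e^{-1/2}\ge2u .
\]
The magnetization at $x$ only increases if we extend the field $t$ to all of $X$ and condition on $A^+\cap B^+$. By the first inequality in \eqref{eq:DSS}, the field $-t$ then makes it non-positive.

Let $\mu_0$ be the free measure in a large box. Let $\nu$ be $\mu_0(\,\cdot\mid A^+\cap B^+)$ with the field $-t$ added on $X$. Its means $M_x=\nu(\sigma_x)$ equal $1$ on $A\cup B$ and are non-positive on $X$. The relative entropy of an exponential tilt of strength $t$ is $\int_0^tt'\operatorname{Var}_{t'}\,dt'$, so the second inequality in \eqref{eq:DSS} gives
\begin{equation}\label{eq:entup}
\Ent(\nu|\mu_0)+\log\mu_0(A^+\cap B^+)\le\frac{t^2}2\sum_{x,y\in X}G(x-y)\le Ct^2n^4v(n)\le\Theta .
\end{equation}

For a lower bound, let $I(M)=\sup_h\{h\cdot M-\log\mu_0(e^{h\cdot\sigma})\}$. This is the least relative entropy of a measure with means $M$. When all $|M_x|<1$ the supremum is attained at some $h$, and by \eqref{eq:DSS}
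\[
\frac{\partial I(M)}{\partial J_{xy}}=\av{\sigma_x\sigma_y}_0-\Cov_h(\sigma_x,\sigma_y)-M_xM_y\ \ge\ -M_xM_y .
\]
Hence $I(M)$ does not increase when the edges between $\{M>0\}$ and $\{M\le0\}$ are deleted. This extends to our $M$ by taking the limit of $aM$ as $a\uparrow1$.

Let $\mu_0'$ be the measure after the deletion. Every path from $A$ to $B$ meets $X$, so $A^+$ and $B^+$ are independent under $\mu_0'$. Any measure with means $M$ is carried by $A^+\cap B^+$. Using Griffiths' second inequality we get
\[
\Ent(\nu|\mu_0)\ge-\log\big[\mu_0'(A^+)\mu_0'(B^+)\big]\ge-\log\big[\mu_0(A^+)\mu_0(B^+)\big].
\]
Together with \eqref{eq:entup} this yields $\mu(A^+\cap B^+)\le e^\Theta\mu(A^+)\mu(B^+)$ in the infinite volume limit, which is the first claim.

Griffiths' second inequality also gives $\mu(A^+\cap B^+)+\mu(A^-\cap B^+)\ge2\mu(A^+)\mu(B^+)$. By \eqref{eq:p}, $p(\Lambda_r,\Lambda_R)\ge2e^{-\Theta}-1\ge1-2\Theta$.
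\end{proof}

\subsection{Proof of Theorem~\ref{thm:ins} for $J\le J_c$}

By monotonicity it suffices to treat $J=J_c$, where we prove $q(r)\le1/4$. Let $A=\Lambda_r$.

\emph{Step 1.} Apply Lemma~\ref{lem:comp} with $R=4r$, $n=2r+1$, $u=\pi(r)$ and $s=\lfloor r/K_0\rfloor$. By Theorem~\ref{thm:input} and \eqref{eq:IR}, its hypothesis holds if the constant $K_0$ is large. Thus $\mu^\zeta_{\Lambda_{4r}}(A^+)\le\mu^+_{\Lambda_{4r}}(A^+)\le C\mu(A^+)$ for all $\zeta$. For $r<K_0$ this is trivial. Consequently, for any function $Y$ of the spins outside $\Lambda_{4r}$,
\begin{equation}\label{eq:dens}
\mu(|Y|\mid A^+)\le C\mu(|Y|).
\end{equation}

\emph{Step 2.} We find a scale at which $u_A(x)=\mu(\sigma_x\mid A^+)$ is small. For $1\le j\le k$ put
\[
s_j=10^jr,\qquad Q_j=4s_je_1+\Lambda_{s_j},\qquad Y_j=\bar\sigma_{Q_j}/\sqrt{v(s_j)} .
\]
For $i<j$ the cubes $Q_i$ and $Q_j$ are at distance at least $s_j$. By \eqref{eq:v} and \eqref{eq:IR}, $\mu(Y_iY_j)\le C\,10^{-|i-j|/2}$ for all $i,j$. Hence \eqref{eq:dens} gives $\sum_j\mu(Y_j\mid A^+)\le C\sqrt k$. So there are $s=s_j$ and $y\in Q_j$ with $u_A(y)^2\le Cv(s)/k$.

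We claim that $u_A(x)\le u_A(y)$ whenever $|x|=9s$. By symmetry assume $x_1=9s$. First take unit steps toward the axis until $|x_2|,|x_3|\le s$. Then take at most $4s$ steps of the form $-e_1\pm e_2$ or $-e_1\pm e_3$ to reach $(x_2,x_3)=(y_2,y_3)$. Finally take steps $-e_1$ to reach $y$. Each step is a reflection whose mirror has $A$ and the new point on the same side. The indicator of $A^+$ is a positive combination of spin products, so \eqref{eq:MMS} shows that no step decreases $u_A$.

\emph{Step 3.} Let $K=(k+9)10^k$ and $B=\partial\Lambda_{Kr}$. By GHS the magnetization is subadditive in non-negative fields. Thus for $|x|=9s$,
\[
\mu(\sigma_x\mid A^+\cap B^+)\le u_A(x)+\pi(ks)\le C\sqrt{v(s)/k},
\]
where we used Theorem~\ref{thm:input} and \eqref{eq:IR} again. For large $k$, Lemma~\ref{lem:comp} with $n=9s$ gives $q(r)\le C/k\le1/4$. This fixes $K$. \qed

\subsection{Proof of Theorem~\ref{thm:ins} for $J>J_c$}

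We may assume $N\ge1$. By Theorem~\ref{thm:input} and \eqref{eq:IR}, $\pi(k)\le C_1(k+1)^{-1/2}$ at $J_c$. We first show that, if $c_1$ is small, then throughout $[J_c,J]$
\begin{equation}\label{eq:boot}
\pi(k)\le2C_1(k+1)^{-1/2}\qquad(0\le k\le KN).
\end{equation}
Surrounding $0$ and $x$ by separate plus boundaries gives $G(x)\le\pi(\lfloor|x|/2\rfloor-1)^2$. As long as \eqref{eq:boot} holds, GHS therefore yields
\[
\frac{d\pi(k)}{dJ}\le\sum_{x\in\Lambda_k}\sum_{y\sim x}G(x)\,\pi(k-|y|)\le C\sum_{j=0}^k\frac{j+1}{\sqrt{k-j+1}}\le C(k+1)^{3/2}.
\]
Since $(J-J_c)(k+1)^2\le4K^2c_1^2$, integration reproduces \eqref{eq:boot} with strict inequality. By continuity it holds on the whole interval.

Now let $r\le N$, $A=\Lambda_r$ and $B=\partial\Lambda_{Kr}$. Let $M$ and $M'$ be the magnetizations given $A^+\cap B^+$ and $A^+\cap B^-$ respectively. By \eqref{eq:p} and the covariance comparison of Appendix~\ref{app:cov},
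\[
-\frac{d}{dJ}\log p(\Lambda_r,\Lambda_{Kr})\le\sum_{\{x,y\}}(M_xM_y-M'_xM'_y)=\frac12\sum_{(x,y)}(M_x+M'_x)(M_y-M'_y).
\]
The sums run over the unoriented and the oriented edges which meet $\Lambda_{Kr}$ and do not lie in $A$. By FKG and \eqref{eq:DSS},
\[
0\le M_x+M_x'\le2\pi(|x|-r-1),\qquad 0\le M_y-M_y'\le2\pi(Kr-|y|).
\]
By \eqref{eq:boot} the sum is at most $Cr^2$. Hence $p(\Lambda_r,\Lambda_{Kr})\ge\frac34e^{-Cc_1^2}\ge\frac12$ for small $c_1$. \qed

\begin{corollary}\label{cor:ins}
If $1\le s\le N$, $\operatorname{diam}A\le100s$ and $U\supset A+\Lambda_s$, then $p(A,U)\ge c$.
\end{corollary}

\begin{proof}
If $s<4K$, close the boundedly many edges leaving $A$. Otherwise let $r=\lfloor s/4K\rfloor$. Cover the sites at distance $\lceil s/2\rceil$ from $A$ by at most $C$ boxes $z+\Lambda_r$ centered at such sites. The boxes $z+\Lambda_{Kr+1}$ lie in $U\setminus A$. An open path from $A$ to $\partial U$ joins some $z+\Lambda_r$ to $\partial(z+\Lambda_{Kr})$. The FKG inequality gives $p(A,U)\ge2^{-C}$.
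\end{proof}

\section{Spin correlations below the correlation length}

Let $L=\min\{r\ge1:q(r)\le\varepsilon_0\}$, possibly infinite. The constant $\varepsilon_0$ is fixed by the following standard criterion.

\begin{lemma}\label{lem:fsc}
If $\varepsilon_0$ is small enough, then $q(r)\le Ce^{-cr/L}$ for all $r$. Consequently $\xi\le CL$.
\end{lemma}

\begin{proof}
Assume $L<\infty$. For $z\in2L\Z^3$, call the box $z+\Lambda_L$ bad if it is joined to $\partial(z+\Lambda_{KL})$. If $r\ge CL$, an open path from $\Lambda_r$ to $\partial\Lambda_{Kr}$ produces a chain of $n=\lfloor cr/L\rfloor$ distinct neighboring bad boxes whose enlargements $z+\Lambda_{KL+1}$ lie in the annulus. There are at most $Cn^326^n$ such chains. Each contains $cn$ boxes with disjoint enlargements, and these are all bad with probability at most $\varepsilon_0^{cn}$. This proves the first claim. The second follows from $g(Kr+1)\le q(r)$.
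\end{proof}

Below the scale $L$, correlations propagate along any sufficiently wide tube.

\begin{lemma}\label{lem:chain}
There is an integer $K_2$ with the following property. Let $r\ge1$ and $3K_2r\le\min\{L,N\}$. Let $z_0,\dots,z_n$, $n\ge1$, be sites with $|z_{i+1}-z_i|\le r$, and let $U\supset\bigcup_i(z_i+\Lambda_{4K_2r})$. Then
\[
\av{\sigma_x\sigma_y}_U\ge c^{\,n}v(r)\qquad(x\in z_0+\Lambda_r,\ y\in z_n+\Lambda_r).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $1\le t<\min\{L,N\}$ we claim that
\begin{equation}\label{eq:two}
c\,v(t)\le\pi(t)^2\le C\chi(t)/t^3 .
\end{equation}
For the first inequality, apply Lemma~\ref{lem:comp} to $\Lambda_t\subset\Lambda_{Kt}$, with the layer at radius $2t+1$, $s=t$ and $u=\pi(t)$. Either $\pi(t)^2>c_0v(t)$, or $\varepsilon_0<q(t)\le C\pi(t)^2/v(t)$. The second inequality is trivial for $t\le K$. Otherwise let $k=\lfloor t/(K+1)\rfloor$. By \eqref{eq:mix},
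\[
\pi(t)\le\mu^+_{\Lambda_{Kk}}(\bar\sigma_{\Lambda_k})\le16\,\mu(|\bar\sigma_{\Lambda_k}|)\le C\sqrt{\chi(t)/t^3}.
\]

For $1\le a\le t$, \eqref{eq:two} implies
\[
tP(t)\le C\sum_{k\le t}(k+1)^2g(k)\le C\big[aP(t)+t^3g(a)\big].
\]
Take $t=K_1a$ with $K_1$ a large constant, so that the first term on the right is absorbed. Using \eqref{eq:v}, we obtain $g(a)\ge cv(a)$ whenever $K_1a<\min\{L,N\}$.

\emph{Step 2.} We show that for a large constant $K_2>3K_1$,
\begin{equation}\label{eq:local}
\av{\sigma_0\sigma_y}_{\Lambda_{K_2a}}\ge c\,v(a)\qquad\text{if }|y|\le a,\quad K_2a\le\min\{L,N\}.
\end{equation}
Since $v$ is non-increasing, we may assume $|y|=a\ge1$. Conditioning on the clusters which leave the box gives
\[
G(y)\le\av{\sigma_0\sigma_y}_{\Lambda_{K_2a}}+\phi(0\text{ and }y\text{ are joined to }\partial\Lambda_{K_2a}).
\]
The last event requires an arm from each of $0$ and $y$ in its own box of radius $\lfloor a/2\rfloor-1$. If $K_2\ge2(2K)^j$, it also requires crossings of $j$ disjoint annuli of ratio $K$ outside $\Lambda_{2a}$. By \eqref{eq:two} and \eqref{eq:v} its probability is at most $Cv(a)2^{-j}$. On the other hand $G(y)\ge g(3a)\ge cv(a)$ by Step 1. Taking $j$ large proves \eqref{eq:local}.

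\emph{Step 3.} With $a=3r$, \eqref{eq:local} gives $\av{\sigma_x\sigma_y}_U\ge cv(r)$ for sites in consecutive boxes. By Appendix~\ref{app:glue}, for any finite $Q\subset U$,
\begin{equation}\label{eq:glue}
\av{\sigma_x\sigma_y}_U\ \ge\ \frac{\min_{z\in Q}\av{\sigma_x\sigma_z}_U\ \min_{z\in Q}\av{\sigma_z\sigma_y}_U}{2\av{\bar\sigma_Q^2}_U}.
\end{equation}
For $Q=z_{n-1}+\Lambda_r$ the denominator is at most $Cv(r)$. The lemma follows by induction on $n$.
\end{proof}

We shall also use the elementary bounds
\begin{equation}\label{eq:tanh}
\tanh J\le e^{-1/\xi}\le5\tanh J,
\end{equation}
which come from Griffiths' inequality and the self-avoiding walk bound on $G$.

\begin{corollary}\label{cor:q}
For all $r\ge1$, $q(r)\le Ce^{-cr/\xi}$.
\end{corollary}

\begin{proof}
We may assume $J<J_c$, so that $N=\infty$. If $3K_2r\le L$, Lemma~\ref{lem:chain} gives $g(nr)\ge c^nv(r)$, and hence $r\le C\xi$. Thus $L\le C(1+\xi)$. For $J\ge10^{-3}$ we have $\xi\ge c$, and Lemma~\ref{lem:fsc} gives the claim. For smaller $J$, counting paths gives $q(r)\le Cr^3(12J)^r\le C(\tanh J)^{r/4}$, and \eqref{eq:tanh} applies.
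\end{proof}

\section{Folding and its remainder}

\subsection{Frustration in a ring}

\begin{definition}
A \emph{ring of scale} $s\ge1$ is specified by $a,b\in\Z^2$ with $10s\le|a-b|\le50s$. Its core is the boundary of the vertical rectangle $[a,b]\times[-10s,10s]\subset\mathbb R^3$. For $j=1,2,3$, $U_j$ is the set of sites within distance $js$ of the core.
\end{definition}

The set $U_j$ is symmetric under $x_3\mapsto-x_3$. It meets $\Z^2$ in two squares of radius $js$, centered at $a$ and at $b$.

For $\tau\in\{\pm1\}^{U_2}$, consider the free Ising model with coupling $2J$ on $\{x\in U_2:\tau_x=-1\}$. Let $\rho(\tau)\in[0,1]$ be the factor by which its partition function changes under the twist along the square at $a$. By \eqref{eq:prod}, $\rho$ is increasing in $\tau$.

\begin{lemma}\label{lem:ring}
Take a ring of scale $s\le N$. Let $\sigma,\sigma'$ be independent, with laws $\mu_{U_3}^\zeta$ and $\mu_{U_3}^{\zeta'}$ for arbitrary $\zeta,\zeta'$, and let $\tau_x=\sigma_x\sigma_x'$. Then
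\[
\E\,\rho(\tau)\le1-ce^{-Cs/\xi}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to plus boundary conditions on $U_2$.} By \eqref{eq:mix} and Corollary~\ref{cor:ins}, replacing $\zeta$ and $\zeta'$ by $+$ changes $\E(1-\rho)$ by a bounded factor. The boundary then acts as a field $h\ge0$, and the law of $\tau$ is proportional to
\begin{equation}\label{eq:taulaw}
Z_{\{\tau=+1\}}(2h)\,Z_{\{\tau=-1\}}(0),
\end{equation}
where $Z_I(\cdot)$ is the partition function on $I$ with coupling $2J$ and the indicated field. By Griffiths' inequalities,
\[
Z_{I\cup\{x\}}(2h)/Z_I(2h)=2\Big\langle\cosh\Big(2h_x+2J\sum_{y\in I,\,y\sim x}\sigma_y\Big)\Big\rangle
\]
is increasing in both $I$ and $h$. So \eqref{eq:taulaw} satisfies the FKG lattice condition, and raising $h$ multiplies it by an increasing function of $\tau$. Sending $h$ to $+\infty$ on $U_3\setminus U_2$ can therefore only increase $\E\rho$. From now on both copies have law $\mu^+_{U_2}$.

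\emph{Step 2: the twist as an overlap.} Let $\eta$ be the restriction of $(\sigma,\sigma')$ to height $0$, and let $\nu$ be its law. Let $\eta^*$ be obtained from $\eta$ by exchanging the two copies on the square at $a$. By the symmetry of $U_2$, $\nu(\eta)$ is proportional to $w(\eta)k(\eta)^2$. Here $w$ is the weight of the bonds at height $0$, and $k$ is the partition function of the upper half. The two squares are not adjacent, so $w(\eta^*)=w(\eta)$.

Exchanging the copies at the lower end $x$ of a twisted edge $\{x,y\}$ turns its interaction into
\[
J(\sigma'_x\sigma_y+\sigma_x\sigma'_y)=J(\tau_x+\tau_y)\sigma_x\sigma_y .
\]
This reverses the coupling on $\{\tau=-1\}$ and preserves it on $\{\tau=+1\}$. Hence
\[
\E\rho=\frac{\sum_\eta w(\eta)k(\eta)k(\eta^*)}{\sum_\eta w(\eta)k(\eta)^2}=\sum_\eta\sqrt{\nu(\eta)\nu(\eta^*)} .
\]
If $O(\eta^*)=-O(\eta)$, then $2\E O=\sum_\eta(\nu(\eta)-\nu(\eta^*))O(\eta)$. Factoring the difference into square roots and applying Cauchy--Schwarz gives
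\begin{equation}\label{eq:hell}
1-\E\rho\ \ge\ \frac{(\E O)^2}{2\,\E O^2}.
\end{equation}

\emph{Step 3: choice of the observable.} Let $r=\lfloor\min\{s,L\}/5K_2\rfloor$. Let $Q_a,Q_b\subset\Z^2$ be the squares of radius $r$ centered at $a$ and $b$, and take
\[
O=(\bar\sigma_{Q_a}-\bar\sigma'_{Q_a})(\bar\sigma_{Q_b}-\bar\sigma'_{Q_b}).
\]
Then $\E O=2\Cov(\bar\sigma_{Q_a},\bar\sigma_{Q_b})$. For $x,y\in U_1$, the FKG inequality bounds $\Cov(\sigma_x,\sigma_y)$ below by the wired FK probability that $x$ and $y$ are joined to each other but not to $\partial U_2$. Conditioning on the cluster of the boundary, we get
\[
\Cov(\sigma_x,\sigma_y)\ge p(U_1,U_2)\av{\sigma_x\sigma_y}_{U_1}\ge c\av{\sigma_x\sigma_y}_{U_1}.
\]

Suppose $r\ge1$. Lemma~\ref{lem:chain}, applied along the upper half of the core, gives $\E O\ge c^nv(r)$ with $n\le Cs/r$. Since $\xi\le CL$, we have $n\le C(1+s/\xi)$. By \eqref{eq:subg}, $\E O^2\le Cv(r)^2$. Now \eqref{eq:hell} gives the claim.

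If $r=0$, then $\min\{s,\xi\}\le C$, so $s\le C(1+s/\xi)$. In this case $|O|\le4$, and a single path in $U_1$ gives $\E O\ge c(\tanh J)^{Cs}$. The claim follows from \eqref{eq:tanh} and \eqref{eq:hell}.
\end{proof}

\subsection{The strict folding inequality}

Let $\theta$ be the reflection in a plane $\{x_1=k\}$ or $\{x_1\pm x_2=k\}$, with $k\in\Z$. Let $\HH$ be one of the two open half-spaces it bounds. No edge joins $\HH$ to $\theta\HH$.

\begin{theorem}\label{thm:fold}
Let $D,D'\subset\Z^2$ be finite and disjoint, with $D\subset\HH$ and $\theta D'=D'$. Take a possibly empty family of rings of scales $s_i\le N$ whose sets $U_3$ are disjoint and lie in $\HH$. Suppose that for each ring the square of $U_3$ at $a$ is contained in $D'$, and the square of $U_3$ at $b$ is disjoint from $D\cup D'$. Then
\[
W(D\cup D')\le W(D)\prod_i\big(1-ce^{-Cs_i/\xi}\big).
\]
\end{theorem}

\begin{proof}
Work in a large $\theta$-invariant set $\Lambda$, and let $\E_D$ be the Gibbs expectation twisted along $D$. For $x$ in the closed half-space put $\sigma'_x=\sigma_{\theta x}$ and $\tau_x=\sigma_x\sigma'_x$. An edge $\{x,y\}$ meeting $\HH$ and its mirror image together contribute
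\[
J(1+\epsilon_{xy}\tau_x\tau_y)\,\sigma'_x\sigma'_y
\]
to the exponent of the Gibbs weight, where $\epsilon_{xy}=\pm1$ records the twist along $D$. An edge in the mirror contributes $J\sigma'_x\sigma'_y$. Given $\tau$, the spins $\sigma'$ thus form a ferromagnet with no field.

Since $D'$ is symmetric, a further twist along $D'$ amounts to twisting this ferromagnet along $D'$. Let $W^\tau(D')$ be the corresponding ratio of partition functions. Then
\[
\frac{W_\Lambda(D\cup D')}{W_\Lambda(D)}=\E_D\,W^\tau(D')\le\E_D\prod_i\rho_i(\tau),
\]
where we applied \eqref{eq:prod} to the sets $U_2\cap\{\tau=-1\}$ of the rings.

Fix a ring, and condition on the spins outside $U_3\cup\theta U_3$. This determines all the other factors. No edge meeting $U_3\cup\theta U_3$ is twisted under $\E_D$. So on $U_3$ the pair $(\sigma,\sigma')$ is as in Lemma~\ref{lem:ring}. Apply that lemma to one ring at a time, and let $\Lambda\uparrow\Z^3$.
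\end{proof}

\section{Proof of the bounds on Wilson loops}\label{sec:proofs}

\subsection{The static force}

\begin{proof}[Proof of Theorems~\ref{thm:force} and~\ref{thm:conf}]
We prove \eqref{eq:force} for all $1\le R\le N$.

\emph{Lower bound.} Apply Theorem~\ref{thm:fold} with the mirror $\{x_1=25R\}$ and
\[
D=[1,R]\times[1,T],\qquad D'=[R+1,49R-1]\times[1,T].
\]
Use the rings of scale $R$ with $a=(20R,7Rj)$ and $b=(-20R,7Rj)$, for $1\le j\le T/(7R)-1$. Letting $T\to\infty$ gives
\[
48R\,F(R)\ge V(49R-1)-V(R)\ge\frac cRe^{-CR/\xi}.
\]

\emph{Upper bound.} Since $W(D)\ge e^{-2J|D|}$, we have $F(R)\le V(1)\le2J\le Ce^{-1/\xi}$. This settles bounded $R$.

For $R\ge16K$ let $r=\lfloor R/16K\rfloor$ and $D=[1,2R]\times[1,T]$, with $T\ge R$. Cover $D$ by at most $CT/R$ boxes $z+\Lambda_r$. Let $\mathcal E$ be the event that none of these is joined to $\partial(z+\Lambda_{Kr})$, and that the sites of $D$ with $x_2\le R$ or $x_2>T-R$ are isolated. By FKG,
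\[
\phi(\mathcal E)\ge e^{-CR^2}(1-q(r))^{CT/R}.
\]
On $\mathcal E$, the cluster of each $x\in D$ stays within distance $R/8$ of $x$. By \eqref{eq:odd}, the cluster of an open $D$-odd cycle then lies in one of the disjoint sets
\[
U_-=\{x:|x_1-\tfrac12|<R/2,\ 1\le x_2\le T\},\qquad U_+=U_-+2Re_1 .
\]
Lemma~\ref{lem:loc} gives $W(2R,T)\ge\phi(\mathcal E)W_{U_-}(D)W_{U_+}(D)$.

Next apply \eqref{eq:prod} to the rectangle of width $R$, with the disjoint sets $U_-$ and $U_-+Re_1$. By translation invariance this gives $W(R,T)\le W_{U_-}(D)W_{U_+}(D)$. Therefore $W(2R,T)\ge\phi(\mathcal E)W(R,T)$. By Theorem~\ref{thm:ins} and Corollary~\ref{cor:q},
\[
R\,F(2R)\le V(2R)-V(R)\le\frac CR\,q(r)\le\frac CRe^{-cR/\xi}.
\]
As $F$ is non-increasing, this proves the upper bound.

For $\beta\ge\beta_c$ we have $N=\infty$. Summing \eqref{eq:force} gives \eqref{eq:pot} and $2m(\beta)\le2J+C$. For $\beta$ slightly below $\beta_c$ we have $\xi=\infty$, and $N$ is of order $(\beta_c-\beta)^{-1/2}$. Finally, $\alpha(\beta)\le F(N)\le C/N^2$.
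\end{proof}

\subsection{Finite rectangles}

In the rest of this section $\beta\ge\beta_c$.

\begin{lemma}\label{lem:sides}
For $1\le R\le T$,
\[
\Delta(R,T)\ge c\,\frac TRe^{-CR/\xi}-C\lambda(T)-C .
\]
\end{lemma}

\begin{proof}
Let $D=[1,R]\times[1,T]$. The corners of its loop are the points $o\in\{\frac12,R+\frac12\}\times\{\frac12,T+\frac12\}\times\{0\}$. Let $\mathcal E$ be the event that, for each $x\in D$ and each corner $o$, the cluster of $x$ stays at distance less than $|x-o|$ from $x$.

To ensure $\mathcal E$, isolate the sites of $D$ within distance $8K$ of a corner. For each corner and each $4K\le2^j\le T$, cover $\{x\in D:2^j\le|x-o|<2^{j+1}\}$ by at most $C$ boxes of radius $r_j=\lfloor2^j/4K\rfloor$. Require that none of them be joined to the boundary of its $K$-fold enlargement. By FKG and Corollary~\ref{cor:q},
\[
\phi(\mathcal E)\ge c\prod_j(1-q(r_j))^C\ge ce^{-C\lambda(T)}.
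\]

Consider the slabs $S_1=\{1\le x_2\le T\}$ and $S_2=\{1\le x_1\le R\}$. On $\mathcal E$, the cluster of a site of $D$ cannot leave both slabs. By \eqref{eq:odd}, no $D$-odd cycle lies in both. So the hypotheses of Lemma~\ref{lem:loc} hold.

By \eqref{eq:prod}, $W(R,nT)\le W_{S_1}(D)^n$ for all $n$, whence $W_{S_1}(D)\ge e^{-TV(R)}$. Likewise $W_{S_2}(D)\ge e^{-RV(T)}$. Thus
\[
W(R,T)\ge c\exp\{-C\lambda(T)-TV(R)-RV(T)\},
\]
and \eqref{eq:pot} completes the proof.
\end{proof}

\subsection{The corner exponent}

Lemma~\ref{lem:sides} has the corner term with the wrong sign. To obtain the right one we compare squares of two sizes.

\begin{lemma}\label{lem:three}
For even $\ell$, \ $W(3\ell,3\ell)\le Ce^{-c\lambda(\ell)}\,W(\ell,\ell)^3$.
\end{lemma}

\begin{proof}
Let $D_0=[1,3\ell]^2$. Let $D_+$ be the cross obtained from $D_0$ by removing its four corner squares of side $\ell$.

\emph{Step 1: folding the square into the cross.} Apply Theorem~\ref{thm:fold} with $D'=[2\ell+1,3\ell]^2$, $D=D_0\setminus D'$ and the mirror $\{x_1+x_2=5\ell+1\}$. For each $s=2^j<\ell/28$, use the ring with
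\[
a=(2\ell+5s,\,3\ell-25s),\qquad b=(2\ell-25s,\,3\ell+5s).
\]
Its square at $a$ lies in $D'$, and its square at $b$ misses $D_0$. Its set $U_3$ lies in $\{-26s\le x_1+x_2-5\ell\le-14s\}$. So the rings are disjoint and on the same side of the mirror as $D$. At least $c\lambda(\ell)-C$ of them have $s\le\xi$. Remove the other three corner squares in the same way, using no rings. This gives
\begin{equation}\label{eq:cross}
W(D_0)\le Ce^{-c\lambda(\ell)}W(D_+).
\end{equation}

\emph{Step 2: the cross has twelve corners.} Consider the torus of side $2n\ell$, with $n$ large. Divide it into $(2n)^2$ vertical columns of cross-section $\ell\times\ell$, centered at the points of $\ell\Z^2+(\frac12,\frac12)$. The observable $\prod_{x\in D_+}e^{-2J\sigma_x\sigma_{x+e_3}}$ is a product of functions of single columns. Twelve columns are centered at corners of $D_+$, and the others do not meet $D_+$.

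The Ising measure is reflection positive in the planes between columns, so the chessboard estimate \cite{FILS78} applies. It bounds the expectation of such a product by the product of the $(2n)^2$-th roots of the expectations of its factors, each reflected to all columns. Reflecting one corner produces either a $2\ell$-periodic array of $n^2$ squares of side $\ell$, or the complement of such an array in the plane.

Let $Q=[1,\ell]^2$ and $U=Q+\Lambda_{\ell/2}$. The translates of $U$ around the squares of the array are disjoint. A cycle in $U$ is odd for $Q$ exactly when it is odd for the complement of $Q$. By \eqref{eq:prod}, each reflected pattern therefore has expectation at most $W_U(Q)^{n^2}$. The torus measures converge to $\mu$, by uniqueness. Hence
\[
W(D_+)\le W_U(Q)^{12n^2/(2n)^2}=W_U(Q)^3 .
\]

Finally, apply Lemma~\ref{lem:loc} to the event that $Q$ is not joined to $\partial U$. With Corollary~\ref{cor:ins} it gives $W(Q)\ge cW_U(Q)$. Combining these bounds with \eqref{eq:cross} proves the lemma.
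\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
By \eqref{eq:incr} and \eqref{eq:pot}, for all $R,T\ge1$,
\begin{equation}\label{eq:dstep}
\Delta(R,T+1)-\Delta(R,T)\le\frac CRe^{-cR/\xi}.
\end{equation}
The function $\Delta$ is symmetric, and $\Delta(1,1)\le4m(\beta)\le C$. Sum \eqref{eq:dstep} along a staircase from $(1,1)$ to $(R,R)$, and then straight on to $(R,T)$. This gives the upper bound in \eqref{eq:rect}.

For even $\ell$, the perimeter terms in Lemma~\ref{lem:three} cancel, leaving
\[
\Delta(\ell,\ell)\ge\tfrac13\big[\Delta(3\ell,3\ell)+c\lambda(\ell)-C\big].
\]
Iterate this, using that $\lambda$ is non-decreasing. By Lemma~\ref{lem:sides}, $\liminf_k3^{-k}\Delta(3^k\ell,3^k\ell)\ge0$. Hence $\Delta(\ell,\ell)\ge c\lambda(\ell)-C$. This extends to odd $\ell$, because $\Delta(\ell,\ell)\ge\Delta(\ell+1,\ell+1)-C$ by \eqref{eq:dstep}.

For $R\le T$, \eqref{eq:dstep} and symmetry also give $\Delta(T,T)\le\Delta(R,T)+C$. Therefore
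\[
\Delta(R,T)\ge c\lambda(T)-C .
\]
Take a convex combination of this inequality and Lemma~\ref{lem:sides}, with a small fixed weight on the latter. Since $\lambda(T)\ge\lambda(R)$, the result is the lower bound in \eqref{eq:rect}.
\end{proof}

\section{Remarks and open questions}\label{sec:rem}

1) For $\beta<\beta_c$ one expects $F(R)$ to be comparable to $\alpha(\beta)+R^{-2}$ for all $R$, uniformly in $\beta$. This is not proved here. Our arguments give $F(R)\asymp R^{-2}$ up to the largest $N$ such that $q(r)\le\frac12$ for all $r\le N$. The missing estimate is $\alpha(\beta)\ge c/N^2$ for that $N$, a form of Widom's scaling relation for the Ising surface tension.

2) At $\beta_c$, the ratios $R^2F(R)$ and $\Delta(\ell,\ell)/\log\ell$ are expected to converge to universal constants. We have shown that their limit points are positive and finite, but not that the limits exist.

\appendix

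\section{Three auxiliary inequalities}

\subsection{Proof of the mixing bound \eqref{eq:mix}}\label{app:mix}

Let $Z(\eta,\zeta)$ be the partition function in $U$ with spins $\eta$ on $A$ and $\zeta$ on $\partial U$. It is log-supermodular, because marginals of log-supermodular weights are \cite{KR80}. Hence
\[
\kappa(\eta,\zeta)=\frac{Z(\eta,\zeta)Z(-,-)}{Z(\eta,-)Z(-,\zeta)}
\]
is increasing in both arguments. By \eqref{eq:p}, $1\le\kappa\le\kappa(+,+)=p^{-2}$, where $p=p(A,U)$. On $A$, the density of $\mu_U^\zeta$ with respect to $\mu_U^-$ is proportional to $\kappa(\cdot,\zeta)$. So it lies in $[p^2,p^{-2}]$, which implies \eqref{eq:mix}.

\subsection{Proof of the gluing bound \eqref{eq:glue}}\label{app:glue}

Write $\av{xy}=\av{\sigma_x\sigma_y}_U$. We may assume that $U$ is finite and both minima are positive. Let $\mathbb P^{xy,\emptyset}$ be the law of two independent random currents with the indicated sources. Connections refer to their sum. The switching lemma \cite[Section 4]{Aiz25} gives
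\[
\av{xy}\,\mathbb P^{xy,\emptyset}(x\leftrightarrow z)=\av{xz}\av{zy}.
\]
We also have the bound of \cite[Proposition A.3]{AD21},
\begin{equation}\label{eq:second}
\av{xy}\,\mathbb P^{xy,\emptyset}(x\leftrightarrow z,\ x\leftrightarrow z')\le\av{xz}\av{zz'}\av{z'y}+\av{xz'}\av{z'z}\av{zy}.
\end{equation}

We recall why \eqref{eq:second} holds on any finite graph. By switching, its left side equals $\av{xz}\av{zy}\,\mathbb P^{xz,zy}(z\leftrightarrow z')$. Let $\psi_1,\psi_2\in[0,1]$ be the factors by which $\av{xz}$ and $\av{zy}$ are reduced when the cluster of $z'$ is deleted. Conditioning on that cluster gives $\mathbb P^{xz,zy}(z\not\leftrightarrow z')=\E^{\emptyset,\emptyset}(\psi_1\psi_2)$. Since $1-\psi_1\psi_2\le(1-\psi_1)+(1-\psi_2)$,
\[
\mathbb P^{xz,zy}(z\leftrightarrow z')\le\mathbb P^{xz,\emptyset}(z\leftrightarrow z')+\mathbb P^{zy,\emptyset}(z\leftrightarrow z').
\]
One more switch gives \eqref{eq:second}.

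Now let $Y=\sum_{z\in Q}\mathbf 1[x\leftrightarrow z]/(\av{xz}\av{zy})$. Under $\mathbb P^{xy,\emptyset}$,
\[
\E Y=\frac{|Q|}{\av{xy}},\qquad \E Y^2\le\frac2{\av{xy}}\sum_{z,z'\in Q}\frac{\av{zz'}}{\av{xz'}\av{zy}} .
\]
The inequality $(\E Y)^2\le\E Y^2$ gives \eqref{eq:glue}.

\subsection{Comparison of covariances}\label{app:cov}

If $|h'|\le h$ pointwise, then
\[
\Cov_h(\sigma_x,\sigma_y)\le\Cov_{h'}(\sigma_x,\sigma_y).
\]
This known extension of GHS follows from the argument of Ellis and Monroe \cite{EM75}. Take independent copies $\sigma^1,\sigma^2$ in the field $h$ and $\sigma^3,\sigma^4$ in the field $h'$. Make the orthogonal change of variables
\[
a^\pm=\tfrac12\big[(\sigma^1+\sigma^2)\pm(\sigma^3+\sigma^4)\big],\qquad b^\pm=\tfrac12\big[(\sigma^3-\sigma^4)\pm(\sigma^1-\sigma^2)\big].
\]
The couplings remain ferromagnetic, and the field term becomes $(h+h')a^++(h-h')a^-$. At a single site, a joint moment of the four variables vanishes unless the four exponents have equal parity, and $a^+a^-b^+b^-\ge0$. Expanding the Gibbs weight therefore shows that every monomial has non-negative expectation. The claim follows from
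\[
\Cov_{h'}(\sigma_x,\sigma_y)-\Cov_h(\sigma_x,\sigma_y)=\av{b^+_xb^-_y+b^-_xb^+_y}.
\]

\end{document}
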